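\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{empheq}
\usepackage{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\partial}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{A short construction of the steady distribution\\ of the incremental model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gabriel and Martin on the steady distribution of the incremental model of cell division, with linear growth and self-similar fragmentation. The eigenfunction is written down from the law of a random series, and its properties follow by elementary integration, without compactness or spectral theory. We obtain uniqueness among all integrable solutions. We also show that the solution lies in the weighted space of the original statement if and only if the survivor function is square integrable. This condition is missing from that statement, and it can fail only when the decay exponent of the survivor function is at most $1/2$.
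\end{abstract}

\noindent{\bf AMS Class. No.} Primary: 35Q92, 45C05, 92D25; Secondary: 60H25, 60J05

\section*{Introduction}

A model of a growing bacterial population has to specify what makes a cell divide. In the classical structured equations this role is played by age or by size (see \cite{MetzDiekmann,Perthame}). Measurements on single cells favour a third quantity, the size added since birth \cite{TA}, and lead to the \emph{incremental}, or \emph{adder}, model (see \cite{DH} for a survey). When cells grow at a speed equal to their size, the density $n(t,a,x)$ of cells with increment $a$ and size $x$ obeys
\[
\left\{
\begin{array}{l}
\p_t n+\p_a(xn)+\p_x(xn)+xB(a)n=0,\qquad x>a>0,\\[2mm]
\displaystyle n(t,0,x)=\int_0^1\!\int_0^{x/z}B(a)\,n\Big(t,a,\frac xz\Big)\diff a\,\frac{\diff\mu(z)}{z^2},\qquad x>0.
\end{array}
\right.
\]
Here $B$ is the division rate per unit of added size, and the positive measure $\mu$ on $[0,1]$ counts the daughters according to the fraction $z$ of the mother that they receive.

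Steady distributions for this equation were first studied by Hall, Wake and Gandar \cite{HWG}, with a prescribed maximal size. Gabriel and Martin \cite{GM} removed this restriction. They reduce the question to a fixed point problem in one variable, truncate it, apply the theorems of Krein--Rutman and de Pagter, and remove the truncation by a second compactness argument. Uniqueness then comes from the Laplace transform. Madrid \cite{Madrid} later obtained the steady distribution, with exponential convergence towards it, from Harris' theorem, when $B$ lies between two positive constants and $\mu$ has a continuous positive density. Our purpose is to give an elementary proof under the hypotheses of \cite{GM}, which we now recall.

\medskip

Division conserves size, and the fractions stay away from $0$ and $1$:
\begin{equation}\label{hyp:mu}
\int_0^1z\diff\mu(z)=1,\qquad \theta:=\inf\supp\mu>0,\qquad \supp\mu\subset[\theta,\eta]\ \text{ for some }\eta<1.
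\end{equation}
The rate $B$ is nonnegative and locally integrable on $\R_+$, with
\begin{equation}\label{hyp:B}
\supp B=[b,\infty)\quad\text{for some }b\geq0.
\end{equation}
The survivor function $\Psi(a)=\exp(-\int_0^aB)$ is then continuous, positive and nonincreasing, and it is required to satisfy
\begin{equation}\label{hyp:Psi}
\Psi(a)=\mathcal O(a^{-k_0})\ \text{ as }a\to\infty,\quad\text{for some }k_0>0.
\end{equation}
Thus $\Phi:=B\Psi=-\Psi'$ is a probability density with support $[b,\infty)$. A steady distribution is the profile $N$ of a solution $n=\e^tN(a,x)$. It is defined on $X=\{(a,x):0\leq a\leq x\}$ and solves the Perron problem
\begin{subequations}\label{perron}
\begin{empheq}[left=\empheqlbrace]{align}
&\p_a(xN)+\p_x(xN)+(1+xB(a))N=0,\qquad x>a>0,\label{perron:eq}\\
&N(0,x)=\int_0^1\!\int_0^{x/z}B(a)\,N\Big(a,\frac xz\Big)\diff a\,\frac{\diff\mu(z)}{z^2},\qquad x>0,\label{perron:bc}\\
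&N\geq0,\qquad\iint_XN(a,x)\diff a\diff x=1.\label{perron:norm}
\end{empheq}
\end{subequations}
As in \cite{GM}, Equation~\eqref{perron:eq} is read along the characteristics: for almost every $s>0$ the function $a\mapsto N(a,a+s)$ is locally absolutely continuous, and $\p_a+\p_x$ stands for its derivative. Equalities between functions hold almost everywhere, and supports are essential supports.

\begin{theorem}\label{thm}
Assume \eqref{hyp:mu}, \eqref{hyp:B} and \eqref{hyp:Psi}. Then Problem~\eqref{perron} has exactly one solution in $\Leb^1(X)$. It has the form
\[
N(a,x)=\frac{\Psi(a)}{x^2}\,f(x-a),
\]
where $f\geq0$ belongs to $\Leb^1(\R_+,s^l\diff s)$ for every real $l<k_0$, and
\[
\supp f=[b_\theta,\infty),\qquad b_\theta=\frac{\theta}{1-\theta}\,b.
\]
Moreover $N\in\Leb^1\big(X,(1+(x-a)^2)\diff a\diff x\big)$ if and only if $\Psi\in\Leb^2(\R_+)$. In particular this holds whenever $k_0>1/2$.
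\end{theorem}

This differs from \cite[Theorem~1]{GM} in two respects.\footnote{All references to \cite{GM} are to the arXiv text. We have not compared it with the journal version.} First, uniqueness is obtained there only in the weighted space. Second, it is asserted there that the weighted space contains a solution for every $k_0>0$, and \emph{this assertion is false as stated}. For example,
\[
\mu=2\delta_{1/2},\qquad B(a)=\frac1{2(1+a)},\qquad\Psi(a)=(1+a)^{-1/2}
\]
satisfy all the hypotheses, with $b=0$ and $k_0=1/2$, but $\Psi\notin\Leb^2(\R_+)$. The estimate of the weighted norm in \cite[Section~2.3]{GM} relies on the finiteness of $\int_0^\infty\Psi$, which \eqref{hyp:Psi} guarantees only for $k_0>1$. Theorem~\ref{thm} gives the full statement of \cite{GM} in every case where it is true, and all of it but the weight in the remaining cases.

\medskip

The idea is to follow a line of descent. A cell born with size $s$ adds an increment $A$ and passes a fraction $Z$ of its size to a daughter, who is born with size $Z(A+s)$. Going back through all the ancestors leads to the series
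\[
S=Z_1A_1+Z_1Z_2A_2+Z_1Z_2Z_3A_3+\cdots,
\]
and $f$ is a multiple of the density of $S$. Such series are called \emph{perpetuities}, and their theory is classical. Existence and uniqueness of the stationary law are treated in \cite{Kesten,Vervaat,GoldieMaller}, moments in \cite{Vervaat,AIR}, supports and densities in \cite{BDM}, and the device of composing random maps backwards in \cite{Letac,DF}. Recursions for the birth size are also familiar in biophysics \cite{TA,MarantanAmir}. Closest to our approach, Vikas, Marathe and Roy \cite{VMR1,VMR2} expand the birth size of the adder model over the ancestors in order to compute its distribution and moments. So the series is not new, and the reduction to one variable is that of \cite{GM}. Our contribution is to derive the whole theorem from the series, with the larger uniqueness class and the exact condition for the weight. The proof is self-contained and uses no result from these works.

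\medskip

Section~\ref{sec:reduction} turns \eqref{perron} into a fixed point problem for an integral operator and computes the iterates of this operator. Section~\ref{sec:fixed} solves the fixed point problem and proves Theorem~\ref{thm}. Section~\ref{sec:discussion} contains some closing remarks.

\section{Reduction to an integral equation}\label{sec:reduction}

We use the birth size $s=x-a$ as a variable. For a measurable function $h\geq0$ on $(0,\infty)$ and for $s>0$, set
\[
Th(s)=\int_\theta^\eta\!\int_0^{s/z}\Phi(a)\,h\Big(\frac sz-a\Big)\diff a\diff\mu(z),
\qquad
\kappa(s)=\int_0^\infty\frac{\Psi(a)}{(a+s)^2}\diff a.
\]
The function $\kappa$ is continuous on $(0,\infty)$, and $0<\kappa(s)\leq1/s$.

\begin{lem}\label{lem:reduction}
The solutions of \eqref{perron} are exactly the functions $N(a,x)=x^{-2}\Psi(a)h(x-a)$ with
\[
h\geq0,\qquad Th=h,\qquad\int_0^\infty\kappa h=1.
\]
\end{lem}

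\begin{proof}
Put $u(a,s)=(a+s)^2N(a,a+s)$. After multiplication by $x$, Equation~\eqref{perron:eq} becomes $\p_au=-Bu$, that is $\p_a(u/\Psi)=0$. It is therefore equivalent to $u(a,s)=\Psi(a)h(s)$ for some function $h$. For such an $N$, the two sides of \eqref{perron:bc} are $x^{-2}h(x)$ and $x^{-2}Th(x)$, and $\iint_XN=\int_0^\infty\kappa h$.
\end{proof}

By \eqref{hyp:mu}, $z\diff\mu(z)$ is a probability measure with the same support as $\mu$. Let $A_0,A_1,\dots$ and $Z_1,Z_2,\dots$ be independent random variables, the $A_n$ with density $\Phi$ and the $Z_n$ with law $z\diff\mu(z)$. Thus $\PP(A_n>a)=\Psi(a)$ and $\theta\leq Z_n\leq\eta$. Define
\[
S_n(s)=\sum_{j=1}^nZ_1\cdots Z_j\,A_j+Z_1\cdots Z_n\,s.
\]

\begin{lem}\label{lem:iterates}
For all measurable functions $\varphi,h\geq0$ on $(0,\infty)$ and all $n\geq1$,
\begin{equation}\label{iterates}
\int_0^\infty\varphi\,T^nh=\int_0^\infty\E\big[\varphi(S_n(s))\big]\,h(s)\diff s.
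\end{equation}
\end{lem}

\begin{proof}
Tonelli's theorem and the substitution $y=z(a+s)$ give
\[
\int_0^\infty\varphi(y)\,Th(y)\diff y
=\int_\theta^\eta\!\int_0^\infty\!\!\int_0^\infty\varphi\big(z(a+s)\big)\,h(s)\diff s\ \Phi(a)\diff a\ z\diff\mu(z),
\]
which is the case $n=1$. To pass from $n$ to $n+1$, apply \eqref{iterates} to $Th$, then the case $n=1$ to the function $y\mapsto\E[\varphi(S_n(y))]$, and use that $S_n\big(Z_{n+1}(A_{n+1}+s)\big)=S_{n+1}(s)$.
\end{proof}

\section{The fixed point as the law of a series}\label{sec:fixed}

Since $Z_1\cdots Z_n\leq\eta^n$, for every $s>0$ the variables $S_n(s)$ converge almost surely to
\[
S=\sum_{n\geq1}Z_1\cdots Z_n\,A_n\in[0,\infty].
\]

\begin{prop}\label{prop:fixed}
The variable $S$ has a density $p$, which satisfies $Tp=p$ and $\supp p=[b_\theta,\infty)$. Every $h\geq0$ with $Th=h$ and $\int_0^\infty\kappa h<\infty$ is a multiple of $p$.
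\end{prop}

\subsection{Moments of the series}

All our estimates come from the obvious bounds
\begin{equation}\label{bounds}
\theta^n\max(A_1,\dots,A_n)\leq S\leq\sum_{j\geq1}\eta^jA_j,\qquad n\geq1.
\end{equation}
We write $C=\sum_{j\geq1}\eta^{j/2}$.

\begin{lem}\label{lem:moments}
For every real $l<k_0$ one has $\E[S^l]<\infty$. In particular $0<S<\infty$ almost surely.
\end{lem}

\begin{proof}
Let $0<l<k_0$. Then $\E[A_1^l]=l\int_0^\infty a^{l-1}\Psi(a)\diff a$ is finite by \eqref{hyp:Psi}. The upper bound in \eqref{bounds} gives $S\leq C\sup_j\eta^{j/2}A_j$, and so
\[
\E[S^l]\leq C^l\,\E[A_1^l]\sum_{j\geq1}\eta^{jl/2}<\infty.
\]
Let $l<0$. The lower bound in \eqref{bounds} gives $\PP(S\leq\theta^{2n})\leq(1-\Psi(\theta^n))^n$. Cutting the range of $S$ at the points $\theta^{2n}$, we get
\[
\E[S^l]\leq\theta^{2l}+\sum_{n\geq1}\theta^{2(n+1)l}\big(1-\Psi(\theta^n)\big)^n.
\]
This series converges by the root test, because $\Psi(\theta^n)\to1$.
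\end{proof}

\subsection{Existence, support and uniqueness}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
\emph{Existence.} Factoring out $Z_1$ gives
\begin{equation}\label{recursion}
S=Z_1(A_1+S'),\qquad S'=\sum_{n\geq2}Z_2\cdots Z_n\,A_n,
\end{equation}
where $Z_1,A_1,S'$ are independent and $S'$ has the law of $S$. Given $(Z_1,S')$, the variable $S$ is a nonconstant affine function of $A_1$, which has a density. Hence $S$ has a density $p$. By \eqref{iterates} with $n=1$, the function $Tp$ is the density of $Z_1(A_1+S')$, so $Tp=p$.

\smallskip

\emph{Support.} Let $K=\supp p$ and $m=\min K$. By \eqref{recursion} and independence, $K$ is the closure of
\[
\{z(a+s):\ z\in\supp\mu,\ a\geq b,\ s\in K\}=[\theta(b+m),\infty).
\]
Thus $K=[m,\infty)$ and $m=\theta(b+m)$, which means $m=b_\theta$.

\smallskip

\emph{Uniqueness.} If $Th=h$, the left-hand side of \eqref{iterates} equals $\int_0^\infty\varphi h$ for all $n$. Take $\varphi=\kappa$ and let $n\to\infty$. Fatou's lemma gives
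\[
\int_0^\infty\kappa h\geq\E[\kappa(S)]\int_0^\infty h,
\]
and $\E[\kappa(S)]>0$, so $h$ is integrable. For bounded continuous $\varphi\geq0$, dominated convergence in \eqref{iterates} now gives $\int_0^\infty\varphi h=\E[\varphi(S)]\int_0^\infty h$. Hence $h=\big(\int_0^\infty h\big)\,p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lem:moments}, $0<\E[\kappa(S)]\leq\E[S^{-1}]<\infty$. Lemma~\ref{lem:reduction} and Proposition~\ref{prop:fixed} then show that \eqref{perron} has exactly one solution, namely
\[
N(a,x)=\frac{\Psi(a)}{x^2}\,f(x-a),\qquad f=\frac{p}{\E[\kappa(S)]}.
\]
The support of $f$ is given by Proposition~\ref{prop:fixed} and its moments by Lemma~\ref{lem:moments}.

Only the weight remains. Since $\Psi(a)=\PP(A_0>a)$, we have
\[
s^2\kappa(s)=\E\int_0^{A_0}\frac{s^2\diff a}{(a+s)^2}=\E\Big[\frac{sA_0}{s+A_0}\Big],
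\]
which lies between $\frac12\E[\min(s,A_0)]$ and $\E[\min(s,A_0)]$. So $\iint_X(x-a)^2N=\int_0^\infty s^2\kappa(s)f(s)\diff s$ is finite if and only if $\E[\min(S,A_0)]$ is. For $0<r<1$ and $j\geq1$,
\[
r\int_0^\infty\Psi^2\ \leq\ \E[\min(rA_j,A_0)]=\int_0^\infty\Psi(t/r)\,\Psi(t)\diff t\ \leq\ \sqrt r\int_0^\infty\Psi^2,
\]
by $\Psi(t)\geq\Psi(t/r)$ on the left and the Cauchy--Schwarz inequality on the right. Finally, \eqref{bounds} gives $\min(\theta A_1,A_0)\leq\min(S,A_0)\leq\sum_{j\geq1}\min(\eta^jA_j,A_0)$. Taking expectations,
\[
\theta\int_0^\infty\Psi^2\ \leq\ \E[\min(S,A_0)]\ \leq\ C\int_0^\infty\Psi^2.\qedhere
\]
\end{proof}

\section{Discussion and perspectives}\label{sec:discussion}

The proof yields two further facts. Since $S\geq\theta A_1$, the argument of Lemma~\ref{lem:moments} shows that $f$ has a moment of a given order $l>0$ if and only if $\Phi$ has one, so the range $l<k_0$ cannot be enlarged in general. Next, \eqref{iterates} shows that $T^nh$ converges weakly to $p$ for every probability density $h$. This justifies, in the sense of weak convergence, the power iteration with which $f$ is computed in \cite{GM}.

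The method depends on the linearity of the growth rate. This is what makes the eigenvalue explicit and $T$ the transition operator of a random affine map. For other growth rates the eigenvalue is one of the unknowns, and we do not know whether an equally short argument exists. We have also left aside the long time behaviour of the evolution equation, for which we refer to \cite[Section~3]{GM} and \cite{Madrid}.

\end{document}
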